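# When is $D^b(R)/[n]$ its own triangulated hull? A proof of Stai's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a left noetherian ring $R$, Liu identified the triangulated hull of the orbit category $D^b(R)/[n]$ with the compact objects in the homotopy category of $n$-periodic complexes of injectives. We determine when the embedding into this hull is an equivalence, for all Artin algebras and all commutative noetherian rings. For an Artin algebra, this happens if and only if the algebra is piecewise hereditary. This proves a conjecture of Stai, without his assumption of finite global dimension. For a commutative noetherian ring, it happens if and only if the ring is hereditary. For all other rings in these two classes, the orbit category admits no triangulated structure at all.

## 1. Introduction

Let $R$ be a left noetherian ring and let $n\ge 1$. Write $D(R)$ for the derived category of all modules and $D^b(R)$ for the bounded derived category of finitely generated modules. Put $\operatorname{Hom}^j(X,Y)=\operatorname{Hom}(X,Y[j])$. The orbit category $D^b(R)/[n]$ has the objects of $D^b(R)$ and morphism groups $\bigoplus_i \operatorname{Hom}^{ni}(X,Y)$.

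An Artin algebra $A$ is *piecewise hereditary* if $D^b(A)$ is triangle equivalent to the bounded derived category of a hereditary abelian category. It is *triangular* if there is no cycle of nonzero non-isomorphisms between indecomposable injective (equivalently, projective) modules.

### 1.1. Previous results

Keller [Ke] constructed the triangulated hull of an orbit category. Liu [Li, Theorem 1] proved that compression of complexes gives embeddings
$$\iota_n\colon D^b(R)/[n]\longrightarrow K_n(\operatorname{Inj}R)^c,\qquad \operatorname{per}(R)/[n]\longrightarrow D_n(\operatorname{Mod}R)^c$$
of the orbit categories into their triangulated hulls. Here $K_n$ and $D_n$ are the homotopy and derived categories of $n$-periodic complexes, and $(-)^c$ denotes compact objects. This extended work of Stai [S1] and Zhao [Zh]. More recently, Fan, Keller and Qiu [FKQ] proved the universal property of the hull, and Winspeare [Wi] described the hull for $n=1$ and graded algebras of finite global dimension.

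These results do not say when the hull is larger than the orbit category. For a finite-dimensional algebra $A$, the following was known.

* If $A$ is piecewise hereditary, the orbit category equals its hull (Keller [Ke], extending Peng and Xiao [PX]).
* For the dual numbers, the orbit category is not triangulated (Neeman; see [Ke, §3]).
* For algebras of finite global dimension, Stai conjectured the converse of Keller's theorem [S1; S2, Introduction].
* In that setting, Stai proved that the hull is strictly larger if $A$ is not triangular [S1]. Over an algebraically closed field, he proved that the question is independent of $n$, and that the hull is strictly larger for quadratic monomial algebras violating the clock condition. He deduced the conjecture for stably hereditary algebras and gentle one-cycle algebras [S2].

To my knowledge, these are the best previous results on the conjecture. Stai's obstructions all require a cycle, oriented or not, in the quiver. They say nothing, for instance, about the non-piecewise hereditary linear Nakayama algebras of [FOS].

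### 1.2. New results

A functor is *dense up to summands* if every object of its target is a direct summand of an object in its image.

**Theorem A.** *Let $R$ be left noetherian. Suppose that the additive category $D^b(R)/[n]$ admits some triangulated structure, with no condition on its suspension or on the projection functor. Then $\iota_n$ is dense up to summands. The same statement holds for $\operatorname{per}(R)/[n]$ and its embedding.*

Call a nonzero perfect complex $Z$ *balanced* if
$$\min\{j:\operatorname{Hom}^j(Z,Z)\ne0\}+\max\{j:\operatorname{Hom}^j(Z,Z)\neq 0\}\le 1 .$$
In particular, a balanced complex with $\operatorname{Hom}^{<0}(Z,Z)=0$ has $\operatorname{Hom}^{\ge2}(Z,Z)=0$.

**Theorem B.** *For an Artin algebra $A$ and any $n\geq 1$, the following are equivalent.*

1. *The embedding $\iota_n$ is an equivalence.*
2. *The additive category $D^b(A)/[n]$ admits a triangulated structure.*
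3. *The embedding $\iota_n$ is dense up to summands.*
4. *$A$ is triangular (hence of finite global dimension), and every indecomposable object of $D^b(A)$ is balanced.*
5. *$A$ is piecewise hereditary.*

**Theorem C.** *For a commutative noetherian ring $R$, each of conditions (1), (2) and (3) is equivalent to $\operatorname{gl.dim}R\le 1$.*

Sufficiency of the hereditary conditions in Theorems B and C is essentially known. The new results are their necessity, Theorem A, and the characterization (4). The implication (1)⇒(5) contains Stai's conjecture. I do not treat the analogous conjecture of Amiot and Oppermann [AO] for cluster categories.

The proof of Theorem B has two main parts. Section 3 turns an unbalanced indecomposable complex into a periodic complex that does not come from the orbit category. Sections 4 and 5 prove (4)⇒(5) by induction on the number of simple modules.

### 1.3. Results used

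Put $\mathcal K=K(\operatorname{Inj}R)$ and $\mathcal K_n=K_n(\operatorname{Inj}R)$. Identify $D^b(R)$ with $\mathcal K^c$ through bounded below injective resolutions [Kr]. The compression of a complex $X$ has terms $(\Delta X)^p=\bigoplus_{q\equiv p \bmod n}X^q$. We use three facts from [Li].

* **(L1)** The exact functor $\Delta\colon\mathcal K\to\mathcal K_n$ is left adjoint to the functor $\nabla$ that forgets periodicity, and $\nabla\Delta X\cong\bigoplus_iX[ni]$ naturally in $X$ [Li, 2.3 and 2.4].
* **(L2)** The functor $\iota_n$ induced by $\Delta$ is fully faithful, and its image compactly generates $\mathcal K_n$ [Li, Proposition 3.3]. Hence $\mathcal K_n^c$ is the thick closure of this image.
* **(L3)** The inclusion $\mathcal K_n\to K_n(\operatorname{Mod}R)$ has a left adjoint $\lambda$, and the unit $W\to\lambda W$ is a quasi-isomorphism [Li, proof of Theorem 2.12].

Facts (L1) and (L2) also hold with $D(R)$, $D_n(\operatorname{Mod}R)$ and $\operatorname{per}(R)$ in place of $\mathcal K$, $\mathcal K_n$ and $D^b(R)$.

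For a finite-dimensional algebra $A$ over a field, we use two further theorems.

* **Keller** [Ke, Theorem 1]. If $A$ is piecewise hereditary, then $D^b(A)/[n]$ admits a triangulated structure.
* **Happel–Zacharia** [HZ]. The algebra $A$ is piecewise hereditary if and only if there is a bound on the lengths of the minimal bounded complexes of finitely generated projectives that are indecomposable in the homotopy category.

Other standard results are stated where they are used.

## 2. Proof of Theorem A

The proof uses only (L1) and (L2), so it applies to both embeddings.

Let $\mathcal O\subset\mathcal K_n$ be the full subcategory of objects $\Delta U$ with $U\in\mathcal K^c$. It is equivalent to the orbit category. Let $\operatorname{Mod}\mathcal O$ be the category of additive functors $\mathcal O^{op}\to \mathrm{Ab}$, and define
$$h\colon\mathcal K_n\to\operatorname{Mod}\mathcal O,\qquad h(W)=\operatorname{Hom}(-,W)|_{\mathcal O}.$$
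Thus $h(W)(\Delta U)=\operatorname{Hom}(U,\nabla W)$. The functor $h$ is homological, and it reflects isomorphisms by (L2).

**Step 1: $h(\Delta N)$ is flat for every $N\in\mathcal K$.** The category of morphisms $X\to N$ with $X\in\mathcal K^c$ is filtered, because $\mathcal K^c$ has finite sums and cones. For compact $U$ we have $\operatorname{colim}_{X\to N}\operatorname{Hom}(U,X)=\operatorname{Hom}(U,N)$. By (L1),
$$h(\Delta N)(\Delta U)=\bigoplus_i\operatorname{Hom}(U[-ni],N)$$
naturally in $N$. So $h(\Delta N)$ is the filtered colimit of the representable functors $h(\Delta X)$, and is flat.

**Step 2: every $h(W)$ has flat dimension at most one.** Let $t$ be the automorphism of $\Delta\nabla W$ that maps each summand $W^q$ identically to $W^{q+n}$. Together with the counit, it gives a sequence of periodic complexes
$$0\to\Delta\nabla W\xrightarrow{1-t}\Delta\nabla W\to W\to0 .$$
After applying $\nabla$, this becomes the tensor product over $\mathbb Z$ of $\nabla W$ with
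$$0\to\mathbb Z[t^{\pm1}]\xrightarrow{1-t}\mathbb Z[t^{\pm1}]\to\mathbb Z\to0.$$
It therefore becomes a split exact sequence of complexes. Hence $h$ takes the original sequence to a short exact sequence, and Step 1 applies.

**Step 3.** Suppose that $\mathcal O$ has a triangulated structure. By Freyd's theorem [Ne, §5.1], the finitely presented functors then form a subcategory $\operatorname{mod}\mathcal O$ that is closed under kernels, cokernels and extensions, and whose projective objects are injective in it.

The objects $W$ for which all $h(W[j])$ are finitely presented therefore form a thick subcategory of $\mathcal K_n$. It contains $\mathcal O$, and hence $\mathcal K_n^c$.

Given $W\in\mathcal K_n^c$, choose an exact sequence
$$0\to F\to h(\Delta X)\to h(W)\to0$$
with $X$ compact. The functor $F$ is finitely presented, and it is flat by Step 2. So it is projective, hence injective in $\operatorname{mod}\mathcal O$, and the sequence splits.

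Idempotents split in $\mathcal K_n$, so $\Delta X$ has a summand $W'$ with a map $W'\to W$ that becomes invertible under $h$. Thus $W\cong W'$. ∎

## 3. Two obstructions

Call an object *Fitting* if it is nonzero and each of its endomorphisms is invertible or nilpotent. For an Artin algebra $A$, the Fitting objects of $D^b(A)$ are the indecomposable ones.

**Lemma 3.1.** *Let $U\xrightarrow{\alpha}W\xrightarrow{\beta}V\xrightarrow{\gamma}U[1]$ be a triangle with $\operatorname{Hom}(U,V)=\operatorname{Hom}^{-1}(U,V)=0$.*

*(a) Each $e\in\operatorname{End}W$ determines unique endomorphisms $e_U$ and $e_V$ with $\alpha e_U=e\alpha$ and $e_V\beta=\beta e$. The maps $e\mapsto e_U$ and $e\mapsto e_V$ are unital ring homomorphisms.*

*(b) If $U$ and $V$ are Fitting and $\gamma\ne0$, then $W$ is Fitting.*

*Proof.* Part (a) is standard [BBD, 1.1.9]. Since $\beta e\alpha=0$, the map $e$ extends to an endomorphism $(e_U,e,e_V)$ of the triangle. Uniqueness follows from $\operatorname{Hom}^{-1}(U,V)=0$.

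For (b), note that $W\neq0$ by (a). We have $e_U^r[1]\gamma=\gamma e_V^r$ for all $r$, so $e_U$ and $e_V$ are both invertible or both nilpotent. In the first case $e$ is invertible. In the second case, some power $e'$ of $e$ satisfies $e'\alpha=0=\beta e'$. Then $e'=x\beta=\alpha y$ for some $x$ and $y$, so $(e')^2=x\beta\alpha y=0$. ∎

**Lemma 3.2.** *Let $R$ be left noetherian, and suppose that $\iota_n$ is dense up to summands. Let $W$ be a periodic complex of finitely generated modules, of any period. Then, in $D(R)$, the complex $W$ is a direct summand of $\bigoplus_iX[ni]$ for some $X\in D^b(R)$.*

*If the terms of $W$ are injective, the same holds in $\mathcal K$, with $X$ a bounded below complex of injectives.*

*Proof.* We first change the period, as in [S2]. If $W$ has period $m$, form the $1$-periodic complex with terms $\bigoplus_{q\in\mathbb Z/m}W^q$ and the induced differential. As an ordinary complex, it has $W$ as a direct summand. So we may assume that $W$ is $n$-periodic.

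The terms of $W$ are finitely generated, so $\operatorname{Hom}(W,-)$ preserves coproducts in $K_n(\operatorname{Mod}R)$. Hence $\lambda W$ is compact in $\mathcal K_n$, and is a summand of $\Delta X$ for some $X\in D^b(R)$. Now apply $\nabla$ and use (L1) and (L3). If the terms of $W$ are injective, then $\lambda W\cong W$, which gives the last assertion. ∎

**Proposition 3.3.** *Let $R$ be left noetherian, and suppose that $\iota_n$ is dense up to summands. Then every perfect complex that is Fitting is balanced.*

*Proof.* Let $(Z,\delta_0)$ be a bounded complex of finitely generated projectives that is Fitting in $D(R)$ but not balanced. Let $m+1$ be the largest $j$ with $\operatorname{Hom}^j(Z,Z)\ne0$. Then $m\ge1$, and
$$\operatorname{Hom}^j(Z,Z)=0\quad\text{for } j\le -m\text{ and for } j>m+1. \tag{3.1}$$

*Construction of a periodic complex.* Let $Z_i$ be the complex with terms $Z_i^p=Z^{p+mi}$ and differential $\delta_0$. Then $Z_i\cong Z[mi]$. A graded map $\phi\colon Z\to Z$ of degree $j+mr$ is a $j$-cochain of the complex $\operatorname{Hom}^\bullet(Z_0,Z_r)$. The differential of this complex is $\phi\mapsto\delta_0\phi-(-1)^j\phi\delta_0$, and its $j$-th cohomology is $\operatorname{Hom}^{j+mr}(Z,Z)$.

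Choose a $1$-cocycle $\delta_1$ of $\operatorname{Hom}^\bullet(Z_0,Z_1)$ that is not a coboundary. We construct inductively maps $\delta_r$ of degree $1+mr$ such that
$$\delta_0\delta_r+\delta_r\delta_0=-\omega_r,\qquad \text{where }\ \omega_r=\sum_{0<a<r}\delta_a\delta_{r-a}.$$
Let $r\geq2$ and assume these equations for smaller indices. Then
$$\delta_0\omega_r-\omega_r\delta_0=\sum_{0<a<r}(\delta_a\omega_{r-a}-\omega_a\delta_{r-a})=0.$$
So $\omega_r$ is a $2$-cocycle. It is a coboundary by (3.1), which gives $\delta_r$. Since $Z$ is bounded, $\delta_r=0$ for large $r$.

Give $W=\bigoplus_{i\in\mathbb Z}Z_i$ the differential with components $\delta_r\colon Z_i\to Z_{i+r}$ for $r\geq0$. Then $W^p=\bigoplus_{q\equiv p \bmod m}Z^q$, and $W$ is an $m$-periodic complex of finitely generated projectives.

*Finite pieces of $W$.* For an interval $J\subset\mathbb Z$, let $W_J$ be the subquotient complex $\bigoplus_{i\in J}Z_i$. A partition $J=J'\sqcup J''$ into nonempty intervals with $J'<J''$ gives a triangle
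$$W_{J''}\to W_J\to W_{J'}\to W_{J''}[1].$$
We claim that
$$\operatorname{Hom}^l_{D(R)}(W_{J''},W_{J'})=0\quad\text{for } l\le0. \tag{3.2}$$
For singletons this follows from (3.1), and for finite intervals it follows by induction. In general, $W_{J''}$ is a bounded above complex of projectives and $W_{J'}$ is bounded below. So the group is computed in the homotopy category, and it depends on only finitely many terms of each complex. This reduces the claim to finite intervals.

By Lemma 3.1(b) and induction, $W_{[a,b]}$ is Fitting for all integers $a\le b$. Indeed, for $a<b$ the connecting map $Z_a\to W_{[a+1,b]}[1]$ is nonzero, since its composite with the projection to $Z_{a+1}[1]$ is the class of $\pm\delta_1$.

By (3.2) and Lemma 3.1(a), there is a unital ring homomorphism
$$\rho\colon\operatorname{End}_{D(R)}W\to\operatorname{End}_{D(R)}W_{[a,\infty)}\to\operatorname{End}_{D(R)}W_{[a,b]}$$
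compatible with the maps $W\leftarrow W_{[a,\infty)}\to W_{[a,b]}$.

*The contradiction.* By Lemma 3.2 we can write $1_W=e'+e''$, where $e'$ factors through $\bigoplus_{i\ge0}X[ni]$ and $e''$ factors through $\bigoplus_{i<0}X[ni]$, with $X\in D^b(R)$. So there is $c\ge0$ such that $H^p(e')=0$ for $p>c$ and $H^p(e'')=0$ for $p<-c$.

Choose $a\ll0\ll b$ so that $W$, $W_{[a,\infty)}$ and $W_{[a,b]}$ agree in all degrees $p$ with $|p|\le c+m+1$. Since $W_{[a,b]}$ is Fitting, one of $\rho(e')$ and $\rho(e'')$ is invertible. Hence one of $e'$ and $e''$ acts invertibly on $H^p(W)$ for all $|p|\le c+m$.

It follows that $m$ consecutive cohomology groups of $W$ vanish. By periodicity, $W=0$ in $D(R)$. This contradicts the existence of the unital homomorphism $\rho$ to a nonzero ring. ∎

The next proposition adapts Stai's oriented cycle obstruction [S1] to arbitrary global dimension.

**Proposition 3.4.** *Let $A$ be an Artin algebra that is not triangular. Then $\iota_n$ is not dense up to summands, and $A$ is not piecewise hereditary.*

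*Proof.* Take a shortest cycle of nonzero non-isomorphisms between indecomposable injectives, say of length $m$. If $m\ge2$, consecutive composites vanish by minimality. If $m=1$, replace the map by its last nonzero power. In both cases we obtain an $m$-periodic complex $W$ of indecomposable injectives whose differentials are nonzero radical maps.

Since the differentials are nonzero, the components of any chain endomorphism of $W$ are either all invertible or all nilpotent. The same holds for the brutal truncations of $W$.

Suppose that $\iota_n$ is dense up to summands. Lemma 3.2 gives chain maps
$$W\to\bigoplus_iX[ni]\to W,$$
with $X$ bounded below, whose composite $e$ is homotopic to the identity. The differentials are radical, so $e^0$ is invertible.

Let $e_i$ be the endomorphism of $W$ obtained by passing through the summand $X[ni]$. Since $W^0$ is finitely generated, $e^0=\sum_i e_i^0$ is a finite sum in a local ring. So some $e_i^0$ is invertible, and then all components of this $e_i$ are invertible. This is impossible, because $X[ni]$ is bounded below.

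For the second assertion, let $Z$ be the brutal truncation of $W$ to degrees $0,\dots,2m$. The identity $Z^0\to Z^{2m}$ defines a chain map $Z\to Z[2m]$. It is not null-homotopic, because the differentials are radical. By the observation on chain endomorphisms, $Z$ is therefore indecomposable in $D^b(A)$, with $\operatorname{Hom}^{2m}(Z,Z)\neq0$. The bounded derived category of a hereditary category has no such object. ∎

## 4. Paths in hereditary derived categories

In this section, $\mathcal B=D^b(B)$ for a finite-dimensional piecewise hereditary algebra $B$ over a field $k$. This category is Hom-finite and Krull–Schmidt. Since $B$ has finite global dimension, there is an autoequivalence $\tau$ with Serre duality [Ha]:
$$\operatorname{Hom}^1(X,Y)^*\cong\operatorname{Hom}(Y,\tau X)\cong\operatorname{Hom}(\tau^{-1}Y,X).$$
In particular, $\operatorname{Hom}^1(X,\tau X)\ne0$ for $X\ne0$.

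For indecomposables, write $X\preceq Y$ if there is a chain of nonzero maps between indecomposables from $X$ to $Y$. The use of such paths to construct hereditary hearts follows Chen and Ringel [CR].

A *height function* is an integer-valued function $\operatorname{ht}$ on isomorphism classes of indecomposables such that
$$\operatorname{ht}X[1]=\operatorname{ht}X+1,\qquad X\preceq Y\ \Rightarrow\ \operatorname{ht}X\le\operatorname{ht}Y.$$
Since $B$ is piecewise hereditary, a height function $\operatorname{ht}_0$ exists.

Every height function defines a bounded t-structure whose truncation triangles split. Its heart $\mathcal H$ consists of the finite sums of indecomposables of height $0$. For $X,Y\in\mathcal H$ and $j\ge2$, any map $X\to Y[j]$ is the connecting map of a truncation triangle, so it is zero. This has three consequences:

* $\operatorname{Hom}^j(\mathcal H,\mathcal H)=0$ for $j\neq0,1$.
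* $\operatorname{Hom}^1$ is right exact in each variable on $\mathcal H$.
* A nonzero map between indecomposables raises height by $0$ or $1$.

**Lemma 4.1.** *If $\gamma\colon X\to Y$ is a nonzero non-isomorphism between indecomposables, then $Y[-1]\preceq X$.*

*Proof.* Complete $\gamma$ to a triangle $Y[-1]\to W\to X\to Y$, and let $W_1$ be an indecomposable summand of $W\ne0$.

If the component $Y[-1]\to W_1$ were zero, the projection $W\to W_1$ would factor through $X$. Then $W_1\to X$ would be a split monomorphism, hence an isomorphism, forcing $\gamma=0$. So this component is nonzero. Dually, $W_1\to X$ is nonzero. ∎

Let $S$ be a finite set of indecomposables. Call $X$ *linked to $S$* if $X\preceq Y[i]$ for some $Y\in S$ and $i\in\mathbb Z$.

**Lemma 4.2.** *The class of indecomposables linked to $S$ is closed under shifts, predecessors and successors. There is a height function $\operatorname{ht}_S$ such that, for every linked $X$,*
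$$\operatorname{ht}_SX=\min\{i: X\preceq Y[i]\text{ for some }Y\in S\}.$$

*Proof.* Closure under shifts and predecessors is clear. Closure under successors follows from Lemma 4.1. The minimum exists because $X\preceq Y[i]$ implies $i\ge\operatorname{ht}_0X-\operatorname{ht}_0Y$. The formula is monotone and compatible with shifts. On the unlinked objects, use $\operatorname{ht}_0$. ∎

I recall part (a) of the next lemma from work of Happel and Reiten [HR] and Lenzing's survey [Le]. A full proof is included.

**Lemma 4.3.** *Let $X\preceq Y$.*

*(a) If $X$ and $Y$ lie in the heart $\mathcal H$ of a height function, there is an indecomposable $L\in\mathcal H$ with nonzero maps $X\to L$ and $L\to Y$.*

*(b) In general, there are $s\ge0$ and an indecomposable $L$ with nonzero maps $X[s]\to L$ and $L\to Y$.*

*Proof.* (a) We first prove the following claim: if $L$ exists, it can be chosen so that $X\to L$ is a monomorphism.

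If $\operatorname{Hom}(X,Y)\neq0$, take $L=X$. Otherwise, let $X^r\to L$ be given by a basis of $\operatorname{Hom}(X,L)$. Let $I\neq0$ be its image, and put $C=L/I$. The nonzero map $L\to Y$ kills $I$, so it induces a nonzero map $v\colon C\to Y$.

Lift the class of $0\to I\to L\to C\to0$ along the epimorphism $X^r\to I$. This gives an exact sequence
$$0\to X^r\to W\xrightarrow{q}C\to0$$
in which $q$ factors through $L\to C$. Every map $X\to L$ has image in $I$, so $q$ kills every map $X\to W$. Thus every endomorphism of $W$ preserves $X^r$.

A decomposition of $W$ into indecomposables therefore decomposes the sequence into exact sequences
$$0\to X_j\to W_j\to C_j\to0.$$
Choose $j$ with $v|_{C_j}\ne0$. If $X_j=0$, the inclusion of $C_j$ in $C$ lifts to $W$, and hence to $L$. Then the epimorphism $L\to C_j$ splits. This is impossible, since $L$ is indecomposable and the kernel contains $I\ne0$.

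So $X_j$ is a nonzero summand of $X^r$, and $X$ embeds in $W_j$. The composite $W_j\to C_j\to Y$ is nonzero. This proves the claim.

Now induct on the length of a path $X\to X'\to\dots\to Y$. All its objects lie in $\mathcal H$, and paths of length at most one are trivial to handle. By induction and the claim, there are an indecomposable $L$, a monomorphism $X'\to L$ and a nonzero map $L\to Y$. The composite $X\to X'\to L$ is nonzero.

(b) For $S=\{Y\}$ we have $\operatorname{ht}_SY=0$ and $\operatorname{ht}_SX=-s\le0$. Moreover $X[s]\preceq Y$. Apply (a). ∎

## 5. Balanced algebras are piecewise hereditary

**Theorem 5.1.** *Let $A$ be a triangular finite-dimensional algebra over a field. If every indecomposable object of $\mathcal T=D^b(A)$ is balanced, then $A$ is piecewise hereditary.*

We use induction on the number of simple modules, the case $A=0$ being trivial. We will construct a heart in $\mathcal T$ of global dimension at most two, in which every indecomposable has projective or injective dimension at most one. This is the "almost hereditary" condition of Happel, Reiten and Smalø [HRS].

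### Step 0. Removing a simple projective

Since $A$ is triangular, it has a simple projective module $E$. Let $I_E$ be its injective envelope, and let $J$ be the sum of the other indecomposable injectives. Put
$$\mathcal B=\{X\in\mathcal T:\operatorname{Hom}^j(E,X)=0\text{ for all }j\}.$$
This subcategory consists of the complexes whose cohomology has no composition factor $E$. It contains $J$, and every module in it has a finite resolution by injectives in $\operatorname{add}J$. Hence $\mathcal B\simeq K^b(\operatorname{add}J)\simeq D^b(B)$, where $B=\operatorname{End}(J)^{op}$ is triangular with fewer simple modules.

By induction, $B$ is piecewise hereditary, so Section 4 applies. *From now on, $\tau$ and $\preceq$ always refer to $\mathcal B$.*

In any complex of modules, the sums of the submodules isomorphic to $E$ form a subcomplex, and the quotient has no composition factor $E$. This gives a semiorthogonal decomposition $\mathcal T=\langle\mathcal B,\operatorname{thick}E\rangle$.

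Put $M=I_E/E$. Since $E$ is projective and $\operatorname{Hom}(E,E)=\operatorname{Hom}(E,I_E)$, we have $M\in\mathcal B$. Also $\operatorname{Hom}^j(\mathcal B,I_E)=0$ for all $j$. So the connecting map $\mu\colon M\to E[1]$ induces isomorphisms
$$\operatorname{Hom}^j(X,M)\cong\operatorname{Hom}^{j+1}(X,E)\qquad(X\in\mathcal B).$$

For a map $f\colon X\to M^r$ in $\mathcal B$, define $Z(f)$ by a triangle
$$E^r\to Z(f)\to X\xrightarrow{\mu f}E^r[1].$$
By Lemma 3.1, $Z(f)$ is indecomposable if $X$ is indecomposable, $r=1$ and $f\ne0$.

Let $Z=Z(f)$ and $Z'=Z(f')$, where $f'\colon X'\to M^{r'}$, and let $L\in\mathcal B$. The defining triangle of $Z'$ gives a long exact sequence
$$\operatorname{Hom}^{j-1}(L,X')\xrightarrow{f'_*}\operatorname{Hom}^{j-1}(L,M^{r'})\to\operatorname{Hom}^j(L,Z')\to\operatorname{Hom}^j(L,X')\xrightarrow{f'_*}\operatorname{Hom}^j(L,M^{r'}). \tag{5.1}$$
Since $\operatorname{Hom}^j(E,Z')=0$ for $j\ne0$, the defining triangle of $Z$ gives
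$$\operatorname{Hom}^j(Z,L)\cong\operatorname{Hom}^j(X,L)\ \text{ for all }j,\qquad \operatorname{Hom}^j(Z,Z')\cong\operatorname{Hom}^j(X,Z')\ \text{ for }j\ne0,1. \tag{5.2}$$

Fix a decomposition $M=M_1\oplus\dots\oplus M_t$ into indecomposables. We allow $t=0$, and different summands may be isomorphic.

### Step 1. If $\tau^{-1}M_a[i]\preceq M_b$ with $i\ge0$, then $a=b$

By Lemma 4.3(b) and Serre duality, there are $s\ge i$ and an indecomposable $L\in\mathcal B$ with
$$\operatorname{Hom}^{s+1}(L,M_a)\ne0,\qquad\operatorname{Hom}(L,M_b)\ne0.$$
Let $p\le0$ be the least integer with $\operatorname{Hom}^p(L,M)\ne0$, and put $L'=L[-p]$. Choose a nonzero map $u\colon L'\to M$. If $p=0$, choose it to factor through the summand $M_b$.

The object $Z=Z(u)$ is indecomposable. The groups $\operatorname{Hom}^{<0}(L',M)$ and $\operatorname{Hom}^{<0}(L',L')$ vanish, so (5.1) and (5.2) give $\operatorname{Hom}^{<0}(Z,Z)=0$. Since $Z$ is balanced, $\operatorname{Hom}^{\ge2}(Z,Z)=0$.

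Put $q=s+1-p\ge1$. By (5.1) and (5.2) with $j=q+1$, the map
$$u_*\colon\operatorname{Hom}^q(L',L')\to\operatorname{Hom}^q(L',M)$$
is surjective. Its target has the nonzero summand $\operatorname{Hom}^q(L',M_a)$, while its source vanishes for $q\ge2$. Hence $q=1$, which forces $p=0$.

By the choice of $u$, the image of $u_*$ then lies in the summand $\operatorname{Hom}^1(L',M_b)$. Therefore $a=b$.

### Step 2. A heart of $\mathcal B$ containing $M$

Let $\operatorname{ht}=\operatorname{ht}_S$ for $S=\{M_1,\dots,M_t\}$, and let $\mathcal H$ be its heart.

Clearly $\operatorname{ht}M_a\le0$. Suppose that $\operatorname{ht}M_a=-i<0$. Then $M_a[i]\preceq M_b$ for some $b$, and $b\ne a$ because height is monotone. Since $\tau^{-1}M_a[i-1]\preceq M_a[i]$, this contradicts Step 1. Thus $M\in\mathcal H$.

We will use the following property twice.

> **(†)** If $C\in\mathcal H$ is indecomposable and not injective in $\mathcal H$, and $M_a\preceq C$, then $\tau^{-1}C\in\mathcal H$ and $\tau^{-1}C\preceq M_a$.

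To prove it, note that the nonzero map $\tau^{-1}C\to C[1]$ gives $\operatorname{ht}\tau^{-1}C\ge0$. By Lemma 4.2, it also shows that $\tau^{-1}C$ is linked to $S$. Since $C$ is not injective, Serre duality gives a nonzero map from $\tau^{-1}C$ to an object of $\mathcal H$. So $\operatorname{ht}\tau^{-1}C=0$.

By the definition of $\operatorname{ht}_S$, we have $\tau^{-1}C\preceq M_b$ for some $b$. Then $\tau^{-1}M_a\preceq\tau^{-1}C\preceq M_b$, and Step 1 gives $b=a$.

### Step 3. The glued heart

We use the following gluing result [BBD; CP, Lemma 2.1]. Suppose that $\mathcal T=\langle\mathcal T_1,\mathcal T_2\rangle$ and that hearts $\mathcal H_i\subset\mathcal T_i$ satisfy $\operatorname{Hom}^{\le0}(\mathcal H_1,\mathcal H_2)=0$. Then the objects whose two components lie in $\mathcal H_1$ and $\mathcal H_2$ form the heart of a t-structure on $\mathcal T$.

Here $\operatorname{Hom}^{\le0}(\mathcal H,E)=\operatorname{Hom}^{\le-1}(\mathcal H,M)=0$. So the objects $Z(f)$, with $f\colon X\to M^r$ a map in $\mathcal H$, form a heart $\mathcal A\subset\mathcal T$. The t-structure is bounded, since $\mathcal A$ contains $E$ and $\mathcal H$.

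Let $Z=Z(f)$ and $Z'=Z(f')$ lie in $\mathcal A$. Formulas (5.1) and (5.2), with the right exactness of $\operatorname{Hom}^1$ on $\mathcal H$, give
$$\operatorname{Hom}^{\ge3}(Z,Z')=0,\qquad\operatorname{Hom}^2(Z,Z')\cong\operatorname{Hom}^1(X,\operatorname{Coker}f'). \tag{5.3}$$
Here the cokernel is taken in $\mathcal H$.

### Step 4. At most one $M_a$ is not injective in $\mathcal H$

Suppose that $M_a$ and $M_b$ are not injective, with $a\ne b$. By (†), Lemma 4.3(a) and Serre duality, there is an indecomposable $L_a\in\mathcal H$ with $\operatorname{Hom}^1(L_a,M_a)\ne0$ and a nonzero map $u_a\colon L_a\to M_a\subset M$. Choose $L_b$ and $u_b$ in the same way.

The objects $Z_a=Z(u_a)$ and $Z_b=Z(u_b)$ are indecomposable and lie in $\mathcal A$. Now $M_a$ is a summand of $\operatorname{Coker}u_b$, and $M_b$ is a summand of $\operatorname{Coker}u_a$. So (5.3) gives
$$\operatorname{Hom}^2(Z_a,Z_b)\ne0\ne\operatorname{Hom}^2(Z_b,Z_a).$$

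Take a triangle $Z_b[1]\to W\to Z_a\to Z_b[2]$ with nonzero connecting map. By Lemma 3.1, $W$ is indecomposable. Its cohomology with respect to $\mathcal A$ lies in degrees $-1$ and $0$, so $\operatorname{Hom}^{\le-2}(W,W)=0$.

On the other hand, the maps
$$\operatorname{Hom}^3(W,W)\to\operatorname{Hom}^3(W,Z_a)\to\operatorname{Hom}^3(Z_b[1],Z_a)=\operatorname{Hom}^2(Z_b,Z_a)$$
are surjective, because $\operatorname{Hom}^4(W,Z_b[1])$ and $\operatorname{Hom}^4(Z_a,Z_a)$ vanish by (5.3). Thus $\operatorname{Hom}^3(W,W)\neq0$. So $W$ is not balanced, a contradiction.

### Step 5. The heart $\mathcal A$ is almost hereditary

Put
$$\mathcal P=\{Z\in\mathcal A:\operatorname{Hom}^2(Z,\mathcal A)=0\},\qquad\mathcal I=\{Z\in\mathcal A:\operatorname{Hom}^2(\mathcal A,Z)=0\}.$$
The class $\mathcal I$ is closed under extensions. By (5.3):

* $Z(f)\in\mathcal P$ if $\operatorname{Hom}^1(X,M)=0$.
* $Z(f)\in\mathcal I$ if $\operatorname{Coker}f$ is injective in $\mathcal H$. In particular, $\mathcal H\subset\mathcal I$.

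**Claim.** *Every object of $\mathcal A$ has the form $P\oplus I$ with $P\in\mathcal P$ and $I\in\mathcal I$.*

If $M$ is injective in $\mathcal H$, then $\mathcal A=\mathcal P$. By Step 4, we may therefore assume that $M_1$ is the only non-injective summand.

Let $\mathcal R$ consist of the finite sums of indecomposables $L\in\mathcal H$ with $M_1\preceq L$. Put
$$\mathcal P_0=\{Z\in\mathcal A:\operatorname{Hom}^1(Z,\mathcal R)=0\}.$$
Since $M_1\in\mathcal R$ and the other $M_a$ are injective, (5.2) gives $\mathcal P_0\subset\mathcal P$.

**(i) An indecomposable $Z=Z(f)\in\mathcal A$ with $\operatorname{Hom}(\mathcal R,Z)=0$ lies in $\mathcal P_0$ or in $\mathcal I$.**

Suppose that it lies in neither. Since $Z\notin\mathcal I$, the object $\operatorname{Coker}f$ has a non-injective indecomposable summand $C$. Quotients of injectives in $\mathcal H$ are injective, so every map from an injective to $C$ is zero. But $C$ is a quotient of $M^r$, so $\operatorname{Hom}(M_1,C)\ne0$. By (†),
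$$\tau^{-1}C\in\mathcal H,\qquad\tau^{-1}C\preceq M_1.$$

Since $Z\notin\mathcal P_0$, there are an indecomposable summand $X_1$ of $X$ and an indecomposable $N\in\mathcal R$ with $\operatorname{Hom}^1(X_1,N)\neq0$. Hence
$$M_1\preceq N\preceq\tau X_1.$$
This gives $\operatorname{ht}\tau X_1\ge0$. The nonzero map $X_1\to\tau X_1[1]$ gives the opposite inequality, so $\tau X_1\in\mathcal H$.

Apply Lemma 4.3(a) to $\tau^{-1}C\preceq\tau X_1$. By Serre duality, we obtain an indecomposable $L\in\mathcal H$ with
$$\operatorname{Hom}^1(L,C)\ne0,\qquad\operatorname{Hom}^1(X_1,L)\ne0.$$
Lemma 4.1 gives $C\preceq L$. So $L\in\mathcal R$, and hence $\operatorname{Hom}(L,Z)=0$. By (5.2) and (5.3), we also have $\operatorname{Hom}^1(Z,L)\ne0$ and $\operatorname{Hom}^2(L,Z)\ne0$.

Take a non-split extension $0\to L\to W\to Z\to0$ in $\mathcal A$. By Lemma 3.1, $W$ is indecomposable. Since $\operatorname{Hom}^3(\mathcal A,\mathcal A)=0$, the maps
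$$\operatorname{Hom}^2(W,W)\to\operatorname{Hom}^2(L,W)\to\operatorname{Hom}^2(L,Z)$$
are surjective. Thus $\operatorname{Hom}^2(W,W)\ne0$, whereas $\operatorname{Hom}^{<0}(W,W)=0$. So $W$ is not balanced. This contradiction proves (i).

**(ii) The general case.**

Let $Z=Z(f)\in\mathcal A$. Write $\operatorname{Ker}f=K'\oplus K''$, where $K''\in\mathcal R$ and no indecomposable summand of $K'$ lies in $\mathcal R$. Then $\operatorname{Hom}(\mathcal R,K')=0$.

Let $\bar f\colon X/K''\to M^r$ be the induced map, and put $\bar Z=Z(\bar f)$. The octahedral axiom gives a triangle
$$K''\to Z\to\bar Z\to K''[1].$$
For $L\in\mathcal R$, sequence (5.1) with $j=0$ gives
$$\operatorname{Hom}(L,\bar Z)\cong\operatorname{Hom}(L,\operatorname{Ker}\bar f)\cong\operatorname{Hom}(L,K')=0.$$
By (i), we can write $\bar Z=P\oplus\bar I$ with $P\in\mathcal P_0$ and $\bar I\in\mathcal I$.

Since $\operatorname{Hom}^1(P,K'')=0$, it follows that $Z\cong P\oplus I$, where $I$ is an extension of $\bar I$ by $K''$. Both $\bar I$ and $K''$ lie in $\mathcal I$, so $I$ does too. This proves the claim.

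### Step 6. Bounding the lengths of indecomposables

In this step, cohomology and truncation refer to $\mathcal A$. Call $Y$ a *block* if there is a triangle
$$P[1]\to Y\to I\to P[2]$$
with $P\in\mathcal P$ and $I\in\mathcal I$. Either of $P$ and $I$ may be zero, and finite sums of blocks are blocks.

We show that every $W\in\mathcal T$ is a finite sum of shifts of blocks, by induction on the number of nonzero cohomology objects. After a shift, assume that the top cohomology $H$ of $W\neq 0$ is in degree $0$. Consider the truncation triangle
$$W'\to W\to H\xrightarrow{\gamma}W'[1].$$
By induction, and since $W'$ has cohomology only in negative degrees,
$$W'\cong P'[1]\oplus\bigoplus_{i\ge1}Y_i[i]$$
with $P'\in\mathcal P$ and blocks $Y_i$.

For $i\ge1$ we have $\operatorname{Hom}^{i+1}(H,Y_i)=0$, because $\operatorname{Hom}^{\ge3}(\mathcal A,\mathcal P)$ and $\operatorname{Hom}^{\ge2}(\mathcal A,\mathcal I)$ vanish. Write $H=P\oplus I$ as in Step 5. Then the only possibly nonzero component of $\gamma$ is $I\to P'[2]$. So $W$ is the direct sum of $P$, a block, and the objects $Y_i[i]$. Since $P$ is a shift of a block, the induction is complete.

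In particular, every indecomposable has a shift $W$ with cohomology in degrees $-1$ and $0$. Choose $c$ so that $A/\operatorname{rad}A$ has cohomology in degrees $[-c,c]$. Since $\operatorname{Hom}^j(\mathcal A,\mathcal A)=0$ for $j\notin[0,2]$, we get
$$\operatorname{Hom}^j(W,A/\operatorname{rad}A)=0\quad\text{for } j\notin[-c,c+3].$$
A minimal complex of projectives representing $W$ has a nonzero term in degree $-j$ exactly when this group is nonzero. So its length is at most $2c+3$. By the Happel–Zacharia theorem, $A$ is piecewise hereditary. ∎

## 6. Proofs of Theorems B and C

**Proof of Theorem B.** In a triangular Artin algebra, a nilpotent central element acts as zero on every indecomposable projective, so it is zero. The centre is therefore a finite product of fields. Thus a triangular Artin algebra is a finite product of triangular finite-dimensional algebras over fields.

The implication (1)⇒(2) is clear, and (2)⇒(3) is Theorem A. The implication (3)⇒(4) follows from Propositions 3.4 and 3.3. For (4)⇒(5), apply Theorem 5.1 to each factor of $A$.

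Assume (5). Then $A$ is triangular by Proposition 3.4. Keller's theorem, applied to each factor, gives (2), and hence (3).

For an indecomposable $U\in D^b(A)$, the endomorphism ring in the orbit category is $\operatorname{End}U$ if $n\geq2$. If $n=1$, it is $\operatorname{End}U\oplus\operatorname{Hom}^1(U,U)$, where the second summand is a square-zero ideal. In both cases the ring is local. So the orbit category is Krull–Schmidt, and hence idempotent complete. Thus (3) gives (1). ∎

**Proof of Theorem C.** Again (1)⇒(2)⇒(3). Assume (3). Let $\mathfrak m$ be a maximal ideal and put $\kappa=R/\mathfrak m$.

Suppose that $R_{\mathfrak m}$ is not regular. The Yoneda algebra $\operatorname{Ext}_R^*(\kappa,\kappa)=\operatorname{Ext}^*_{R_\mathfrak m}(\kappa,\kappa)$ is the universal enveloping algebra of the homotopy Lie algebra $\pi^*(R_\mathfrak m)$, and it has a Poincaré–Birkhoff–Witt basis. Moreover, $\pi^2(R_\mathfrak m)\ne0$ for a non-regular local ring [Av, §§7.3 and 10.2]. Hence there is a non-nilpotent element $\xi\in\operatorname{Ext}^2_R(\kappa,\kappa)$.

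We now argue as in Neeman's example. Regard $\eta=\xi^n$ as an endomorphism of $\kappa$ in the orbit category. Composition with $1-\eta$ preserves the lowest nonzero homogeneous component of a morphism, so $1-\eta$ is a monomorphism. By (3), it remains a monomorphism in the triangulated category $\mathcal K_n^c$. It therefore has a left inverse
$$g\in\bigoplus_{i\geq0}\operatorname{Ext}_R^{ni}(\kappa,\kappa).$$
The equation $g=1+g\eta$ forces the component of $g$ in degree $2nl$ to be $\eta^l\neq0$ for every $l\geq0$. This is impossible in a direct sum.

So $R_\mathfrak m$ is regular, say of dimension $d$. Then $\kappa$ is perfect and Fitting, and $\operatorname{Ext}_R^d(\kappa,\kappa)\ne0$. Proposition 3.3 gives $d\le1$. As $\mathfrak m$ was arbitrary, $\operatorname{gl.dim}R\le1$.

Conversely, let $R$ be hereditary. Then $\mathcal K\to D(R)$ is an equivalence, and every complex is isomorphic in $D(R)$ to the sum of its shifted cohomology modules. Let $Y\in\mathcal K_n^c$. Its cohomology modules are finitely generated, by (L2). Put
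$$X=\bigoplus_{0\le i<n}H^i(Y)[-i].$$
Choose a map $X\to\nabla Y$ that induces isomorphisms on $H^i$ for $0\le i<n$. Its adjoint $\Delta X\to Y$ is a quasi-isomorphism, so it becomes invertible under $\nabla$. By (L1) and (L2), it is invertible. Hence $\iota_n$ is an equivalence. ∎
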